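\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\F}{{\bf F}}
\newcommand{\cO}{{\cal O}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\sect}[1]{\bigskip\bigskip\centerline{\bf #1}\bigskip}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\begin{document}
\baselineskip=16pt

\title{Exact Multiplicities of Trivial Zeros for $L$-functions of
$p$-adic Symmetric Products of Kloosterman Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\sect{0. Introduction}

This paper concerns the trivial zeros of the $p$-adic symmetric product
$L$-functions of Kloosterman sheaves. We show that they persist on the
whole weight space, that each has exactly the expected multiplicity at
all but finitely many weights in the unit disk, and we count the
exceptional weights.

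Let $q=p^a$ be a power of a prime $p$, let $n\geq2$, and let $\psi$ be a
nontrivial additive character of $\F_q$. The Kloosterman sheaf
${\rm Kl}_n$ on ${\bf A}^1_{\F_q}-\{0\}$ has rank $n$ and weight $n-1$.
Its Frobenius trace at $x\in\F_{q^m}^\ast$ is
$$(-1)^{n-1}\sum_{x_1\cdots x_n=x,\ x_i\in\F_{q^m}}
\psi(\Tr_{\F_{q^m}/\F_q}(x_1+\cdots+x_n)).$$
We embed $\overline\Q$ in $\C_p$. Let $v$ be the valuation with $v(p)=1$,
let $\cO$ be the ring of integers of $\C_p$, and let $\fm$ be its maximal
ideal. By Sperber [Sp], the Frobenius eigenvalues
$\pi_0(x),\ldots,\pi_{n-1}(x)$ at a closed point $x$ can be ordered so
that $v(\pi_i(x))=ia\deg x$, and $\pi_0(x)$ is a $1$-unit. For
$\nu=(\nu_1,\ldots,\nu_{n-1})\in\Z_{\geq0}^{n-1}$, put
$|\nu|=\sum\nu_j$ and $w(\nu)=\sum j\nu_j$. For $s\in\Z_p$, set
$$L_p(s,n,T)=\prod_x\prod_\nu\left(1-\pi_0(x)^{s-|\nu|}\pi_1(x)^{\nu_1}
\cdots\pi_{n-1}(x)^{\nu_{n-1}}T^{\deg x}\right)^{-1}.$$
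This is the limit of the $L$-functions $L(k,n,T)$ of
${\rm Sym}^k{\rm Kl}_n$ as $k$ tends to infinity and approaches $s$
$p$-adically. It was introduced by Wan in his proof of Dwork's conjecture
([W1], [W2]). Define $d_j$ and the non-trivial factor $A_p(s,n,T)$ by
$$\sum_{j\geq0}d_jx^j=\prod_{l=2}^{n-1}\frac1{1-x^l},\qquad
L_p(s,n,T)=A_p(s,n,T)\prod_{j\geq0}(1-q^jT)^{d_j}.$$
Fu and Wan ([FW] Theorem 0.1) proved that $A_p(s,n,T)$ is entire for
every $s\in\Z_p$. So the order $\mu_j(s)$ of $L_p(s,n,T)$ at $T=q^{-j}$
is at least $d_j$. Their theorem gives no upper bound for $\mu_j(s)$, and
they asked whether it extends to non-integral $s$.

Let $K=\Q_p(\zeta_p)$, with uniformizer $\gamma$. We will see in \S2 that
every $\pi_0(x)$ lies in $U=1+\gamma^n\cO_K$, and that the largest disk on
which all the series $\pi_0(x)^s=\exp(s\log\pi_0(x))$ converge is
$${\cal D}=\{s\in\C_p\mid v(s)>-(n-1)/(p-1)\}.$$
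More generally, let ${\cal W}$ be the space of locally $K$-analytic
characters $\kappa:U\to\C_p^\ast$. Replacing $\pi_0(x)^s$ by
$\kappa(\pi_0(x))$ defines $L_p(\kappa,n,T)$ and $A_p(\kappa,n,T)$.
Grosse-Kl\"onne [GK] proved meromorphic continuation over such weight
spaces. Our first result answers the question of Fu and Wan.

\head{Theorem 0.1.} The series $A_p(s,n,T)$ is analytic on
${\cal D}\times{\bf A}^1$, and $A_p(\kappa,n,T)$ is analytic on
${\cal W}\times{\bf A}^1$. Thus at every weight in ${\cal D}$ or
${\cal W}$, the function $L_p$ is entire and divisible by
$\prod_j(1-q^jT)^{d_j}$.

\bigskip
Call $s$ {\it exceptional for $j$} if $\mu_j(s)>d_j$, that is, if
$A_p(s,n,q^{-j})=0$. For a real number $h$, put
$$N(h)=a(p-1)\sum_{i\geq1,\ j\geq0,\ j+ni\leq h}i\,d_j.$$
For integers $h\geq 0$, this is the coefficient of $x^h$ in
$a(p-1)x^n(1-x^n)^{-2}\prod_{l=1}^{n-1}(1-x^l)^{-1}$. Our main result is
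the following.

\head{Theorem 0.2.} Let $T_0\in\C_p^\ast$ and $h=-v(T_0)/a$. The function
$s\mapsto A_p(s,n,T_0)$ has exactly $N(h)$ zeros in the disk $|s|\leq1$,
counted with multiplicity. In particular, for every $j\geq0$ we have
$$\mu_j(s)=d_j$$
throughout this disk, apart from exactly $N(j)$ exceptional weights,
counted with multiplicity. There is no exception if and only if $j<n$.

\bigskip
The count comes from weights outside the unit disk, where we can find
all the zeros in $T$ to first order.

\head{Theorem 0.3.} Let $s\in{\cal D}$ with $|s|>1$. The reciprocal zeros
of $A_p(s,n,T)$ can be listed as $\alpha_{i,j,l}$ ($i\geq1$, $j\geq0$,
$1\leq l\leq d_j$) so that
$$\alpha_{i,j,l}\in q^j\left((-1)^{n-1}p^ns^{p-1}\right)^{ai}(1+\fm).$$
Hence the $q$-adic slopes of $L_p(s,n,T)$ are the numbers
$$j+i\,(n+(p-1)v(s))\qquad(i,j\geq0),$$
the pair $(i,j)$ being counted $d_j$ times. The trivial zeros are those
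with $i=0$.

\bigskip
One might hope that $\mu_j(s)=d_j$ for all $j$ and all $s\in\Z_p$. This
is false for every $n$ and $q$. For a positive integer $k$, define
$m_k(j)$ as in [FW] by
$$\sum_jm_k(j)x^j=(1-x)\sum_{|\nu|\leq k}x^{w(\nu)}.$$

\head{Theorem 0.4.} Let $k$ be a positive integer.

(1) For $0\leq j\leq k+n$, we have
$\mu_j(k)=d_j-m_k(j)+{\rm ord}_{T=q^{-j}}L(k,n,T)$. If moreover
$2j<k(n-1)$, then $\mu_j(k)=d_j$. On the other hand, $\mu_n(1)=d_n+1$.

(2) The weight $k$ is exceptional for some $j\leq k(n-1)+1$.

\head{Corollary 0.5.} The weights in $\Z_p$ that are exceptional for some
$j$ form a countable dense set. For all $s\in\Z_p$ outside a countable
set, $A_p(s,n,T)$ has infinitely many zeros, all of them transcendental.

\head{Remark.} If $q=2$, then $N(n)=1$, so $s=1$ is the only weight in the
unit disk that is exceptional for $n$. If $q=3$ and $n$ is odd, then
$N(n)=2$, $m_2(n)=-1$, and $L(2,n,T)$ is a polynomial, so these weights
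are exactly $1$ and $2$. In general we count the exceptional weights but
do not locate them all, nor decide how many lie in $\Z_p$.

\bigskip
Later work on $L_p(s,n,T)$ has mainly concerned lower bounds for its
Newton polygon when $s\in\Z_p$. See Haessig [H1] for $n=2$, and Wei and
Yang [WY] for general $n$ and odd $p$. The bound of [WY] has slopes
$(1-\frac1{p-1})(j+ni)$. (Letting $|s|$ decrease to $1$ in Theorem 0.3 and
using the maximum principle removes the factor $1-\frac1{p-1}$.) For
$n=2$ and $p=2,3$, Haessig [H2] related $L_p$ to overconvergent modular
forms, and he found the slopes for $p=2$ and odd $s$. Theorem 0.3 is an
analogue, for all $n$ and $p$, of the arithmetic progressions of slopes
found by Buzzard--Kilford [BK] and Liu--Wan--Xiao [LWX] for eigencurves,
and by Davis--Wan--Xiao [DWX] for Artin--Schreier--Witt towers.

The main difficulty is that for $s\notin\Z_p$, the $s$-th power of an
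integral power series has denominators, which spoil the usual estimates
for the Dwork operator. In Lemma 4.1 we replace this power by an integral
series that has the same product along every periodic orbit.

In \S1, we normalize the Frobenius matrix of the Kloosterman family. In
\S2, we express $A_p$ through a Fredholm determinant. Theorem 0.1 is
proved in \S3, and Theorem 0.3 in \S4. The remaining results are deduced
in \S5.

\sect{1. A Normal Form for the Frobenius Matrix}

Changing $\psi$ translates ${\rm Kl}_n$ multiplicatively, and so does not
change $L_p$. We may therefore assume that $\psi$ comes from $\F_p$.
Indicating the base field by a superscript, we then have
$$A_p^{(q)}(\kappa,n,T^a)=\prod_{\zeta^a=1}A_p^{(p)}(\kappa,n,\zeta T),
\eqno(1)$$
and similarly for $L(k,n,T)$. Thus passing from $\F_p$ to $\F_q$ raises
reciprocal zeros and poles to the $a$-th power. It suffices to prove
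Theorems 0.1 and 0.3 for $q=p$, and we assume $q=p$ in \S\S1--4.

We use Dwork cohomology as in [Sp], [AS] and [HS], giving details because
we need a precise integral form of it. Let
$$E(X)=\exp\Big(\sum_{r\geq0}X^{p^r}/p^r\Big)=\sum_ie_iX^i\in\Z_p[[X]]$$
be the Artin--Hasse series, with $e_i=0$ for $i<0$. Take for $\gamma$ the
zero of $\sum X^{p^r}/p^r$ with $v(\gamma)=1/(p-1)$ and
$E(\gamma)=\psi(1)$. Put $\varpi=\gamma^{p-1}$. The equation for $\gamma$
gives $\varpi\in-p(1+\fm)$.

Consider first the matrix $(\varpi^ie_{pi'-i})_{i',i\geq0}$. By Dwork's
trace formula, $p^m-1$ times the trace of its $m$-th power is
$\sum_{x\in\F_{p^m}^\ast}\psi(\Tr\,x)=-1$. Its first row is
$(1,0,0,\ldots)$. So its Fredholm determinant is
$\prod_{i\geq0}(1-p^iT)$, and that of the submatrix with $i,i'\geq1$ is
$\prod_{i\geq1}(1-p^iT)$. Comparing coefficients of $T^N$ in the latter
gives
$$\det(e_{pi'-i})_{1\leq i',i\leq N}\equiv(p/\varpi)^{N(N+1)/2}
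\pmod\fm.\eqno(2)$$

Let $R$ be the ring of integers of the completed maximal unramified
extension of $K$. For $t\in R$ with $t^{p^m}=t$, including $t=0$, put
$$S_t=R[[Z_1,\ldots,Z_n]]/(Z_1\cdots Z_n-\gamma^{pn}t).$$
We write $Z_i=\gamma^px_i$, so that $x_1\cdots x_n=t$. The elements of
$S_t$ have unique expansions $\sum_{\sigma\in J}c_\sigma Z^\sigma$ with
$c_\sigma\in R$, where $J=\{\sigma\in\Z_{\geq0}^n\mid\min\sigma_i=0\}$.
Dwork's map $\alpha_t:S_t\to S_{t^p}$ multiplies by $\prod E(\gamma x_i)$
and then sends $x^\sigma$ ($\sigma\in J$) to $x^{\sigma/p}$ if
$p\mid\sigma$, and to $0$ otherwise. With $y=\gamma^nt$, this reads
$$\alpha_t(Z^\sigma)=\varpi^{\sigma_1+\cdots+\sigma_n}
\sum_{\tau\in J}\sum_{c\geq0}
\Big(\prod_ie_{p\tau_i+c-\sigma_i}\Big)y^cZ^\tau.\eqno(3)$$

Let $\gamma_r=\sum_{l\leq r}\gamma^{p^l}/p^l$ and
$H(x)=\sum_rp^r\gamma_rx^{p^r}$. Since
$v(\gamma_r)\geq p^{r+1}/(p-1)-r-1$, we have
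$\varpi H(x_i)\in Z_i+Z_i^2R[[Z_i]]$. The commuting operators
$$\nabla_i=\varpi\Big(x_i\frac\partial{\partial x_i}
-x_n\frac\partial{\partial x_n}+H(x_i)-H(x_n)\Big)\qquad(1\leq i<n)$$
therefore act on $S_t$. They satisfy $\alpha_t\nabla_i=p\nabla_i\alpha_t$,
because $H(x)-pH(x^p)=x\frac d{dx}\log E(\gamma x)$. Modulo $\gamma$, the
operator $\nabla_i$ is multiplication by a unit times $Z_i-Z_n$. These
elements form a regular sequence in
$\overline\F_p[[Z]]/(Z_1\cdots Z_n)$, with quotient
$\overline\F_p[Z_n]/(Z_n^n)$. As $S_t$ is $\gamma$-adically complete and
torsion free, the Koszul complex of the $\nabla_i$ resolves
$V_t=S_t/\sum\nabla_iS_t$, and $V_t$ is free over $R$ with basis
$1,Z_n,\ldots,Z_n^{n-1}$.

By (3), $\alpha=\alpha_{t^{p^{m-1}}}\cdots\alpha_t$ is completely
continuous on $S_t[1/p]$. Additivity of traces ([Se]) gives
$$\Tr(\alpha,V_t)=(1-p^m)^{n-1}\Tr(\alpha,S_t).$$
For $t\neq0$, Dwork's trace formula identifies the right side with the
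Frobenius trace of ${\rm Kl}_n$ at $\bar t\in\F_{p^m}^\ast$. For $t=0$,
the matrix (3) is the $n$-th tensor power of $(\varpi^ie_{pi'-i})$, taken
modulo the stable subspace where all indices are positive. Hence
$\Tr(\alpha_0^m,S_0)=(1-p^{mn})/(1-p^m)^n$, and the eigenvalues of
$\alpha_0$ on $V_0$ are $1,p,\ldots,p^{n-1}$.

Now regard $y$ as a variable, and let
$S=R[[y,Z_1,\ldots,Z_n]]/(Z_1\cdots Z_n-y^p)$. This ring specializes to
$S_{t^p}$ at $y=\gamma^nt$. Successive approximation modulo powers of
$(\gamma,y)$ gives $S=\sum_{i=0}^{n-1}R[[y]]Z_n^i+\sum\nabla_iS$. For
$\sigma=(0,\ldots,0,j)$, write the double sum in (3) as
$\sum_iB_{ij}(y)Z_n^i$ modulo $\sum\nabla_iS$. The matrix of
$\alpha_t:V_t\to V_{t^p}$ is then
$$F(t)=B(\gamma^nt)\Delta,\qquad
\Delta={\rm diag}(1,\varpi,\ldots,\varpi^{n-1}).$$
The homomorphism $S\to R[[y]]/(y^p)$ sending every $Z_i$ to $0$ kills each
$\nabla_iS$. So $B_{0j}\equiv\sum_ce_c^{n-1}e_{c-j}y^c\pmod{y^p}$. In
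particular, $B_{00}\equiv1+y\pmod{y^2}$, and $B_{0j}(0)=0$ for $j>0$.

Finally we make $F(0)$ triangular. Let $W_r$ be the intersection of $R^n$
with the span of the eigenvectors of $F(0)$ for $1,\ldots,p^{r-1}$. A
generator of $\bigwedge^rW_r$ is a primitive eigenvector of
$\bigwedge^rB(0)\cdot\bigwedge^r\Delta$ with eigenvalue $p^{r(r-1)/2}$.
All diagonal entries of $\bigwedge^r\Delta$ except the first have
valuation greater than $r(r-1)/2$, so the first coordinate of this
generator is a unit. Hence there is a lower triangular unipotent matrix
$P$ over $R$ whose first $r$ columns span $W_r$ for every $r$. Replace $F$
by $P^{-1}FP$, and $B$ by $P^{-1}B\,\Delta P\Delta^{-1}$. The matrix
$\Delta P\Delta^{-1}$ is lower triangular, unipotent, and congruent to the
identity modulo $\varpi$. Left multiplication by $P^{-1}$ does not change
the first row. We have proved the following.

\head{Proposition 1.1.} There is a matrix $B=(B_{ij})_{0\leq i,j<n}$ over
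$R[[y]]$ such that $F(t)=B(\gamma^nt)\Delta$ has these properties.

(1) If $t^{p^m-1}=1$, the eigenvalues of $F(t^{p^{m-1}})\cdots F(t^p)F(t)$
are the Frobenius eigenvalues $\pi_0,\ldots,\pi_{n-1}$ of ${\rm Kl}_n$ at
the $\F_{p^m}$-point $\bar t$.

(2) $F(0)$ is upper triangular, with diagonal $1,p,\ldots,p^{n-1}$ and
first row $(1,0,\ldots,0)$.

(3) $B_{00}'(0)\equiv1\pmod\fm$.

\sect{2. Periodic Orbits and Fredholm Determinants}

Let $z=(z_1,\ldots,z_{n-1})$ and $y=\gamma^nt$, and put
$$\ell_j=B_{0j}(y)+\sum_{i\geq1}B_{ij}(y)z_i,\qquad
\Phi=\Phi_t(z)=(\varpi^j\ell_j/\ell_0)_{1\leq j<n}.$$
Then $(1,z)F(t)=\ell_0\cdot(1,\Phi_t(z))$. By Proposition 1.1,
$\ell_0\in1+yR[[y]][z]$, and $\Phi$ vanishes at $t=0$, $z=0$.

Suppose $t^{p^m-1}=1$, and put $t_k=t^{p^k}$ for $k\in\Z/m$. Each
$\Phi_{t_k}$ is a contraction of $\cO^{n-1}$ into $p\cO^{n-1}$. So there
are unique points $z^{(k)}\in p\cO^{n-1}$ ($k\in\Z/m$) with
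$$z^{(k)}=\Phi_{t_k}(z^{(k+1)}).\eqno(4)$$
For a function $G(t,z)$, we write
$G[t,m]=\prod_{k\in\Z/m}G(t_k,z^{(k+1)})$.

The vector $(1,z^{(0)})$ is a left eigenvector of
$F(t_{m-1})\cdots F(t_0)$, and its eigenvalue $\ell_0[t,m]$ is a unit.
Hence
$$\pi_0=\ell_0[t,m]\equiv1+\gamma^n(t_0+\cdots+t_{m-1})
\pmod{\gamma^n\fm}.\eqno(5)$$
Since $\pi_0\in K$ by Hensel's lemma, this proves the assertions about $U$
and ${\cal D}$ made in the Introduction. The map
$\Theta=\Phi_{t_0}\circ\cdots\circ\Phi_{t_{m-1}}$ is the projective
transformation defined by the same matrix. So its derivative at the fixed
point $z^{(0)}$ has eigenvalues $\pi_j/\pi_0$ ($1\leq j<n$).

The next construction is a form of Wan's limiting $\sigma$-module ([W2];
see also [H1], [WY]), with an arbitrary multiplier $G$. Choose
$\delta\in\C_p$ with $0<v(\delta)\leq n/(p-1)$, and put
$$u=\delta t,\qquad\eta=\delta^{p-1},\qquad{\cal A}=\cO[[u,z]].$$
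Then $y$, the $\ell_j$, and the components of $\Phi$ lie in ${\cal A}$.
For $G\in1+u{\cal A}$, let $\phi(t)$ be the operator
$f(z)\mapsto G(t,z)f(\Phi_t(z))$. Put $\beta=\Psi\circ\phi(t)$, where
$\Psi(\sum f_i(z)t^i)=\sum f_{pi}(z)t^i$. Since $\Psi(u^{pi})=\eta^iu^i$,
we have
$$\beta(u^iz^\nu)=\sum_{i',\nu'}\eta^{i'}\varpi^{w(\nu)}
M_{(i',\nu'),(i,\nu)}\,u^{i'}z^{\nu'},$$
where $M_{(i',\nu'),(i,\nu)}\in\cO$ is the coefficient of
$u^{pi'-i}z^{\nu'}$ in $G\prod_j(\ell_j/\ell_0)^{\nu_j}$. Thus $\beta$ is
completely continuous on the Banach space with orthonormal basis
$\eta^{i/2}\varpi^{-w(\nu)/2}u^iz^\nu$.

The subspace with $i\geq1$ is stable. On it, the Fredholm determinant of
$\beta$ is
$$D_G(T)=\sum_I(-T)^{\#I}\det(M_I)\prod_{(i,\nu)\in I}\eta^i\varpi^{w(\nu)},
\eqno(6)$$
where $I$ runs over the finite sets of pairs $(i,\nu)$ with $i\geq1$, and
$M_I$ is the principal submatrix. On the quotient, $\beta$ sends $z^\nu$
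to $\Phi_0(z)^\nu$. By Proposition 1.1, this map is triangular with
diagonal entries $p^{w(\nu)}$. So
$$\det(1-T\beta)=D_G(T)\prod_\nu(1-p^{w(\nu)}T).\eqno(7)$$

We have $\beta^m=\Psi^m\circ\phi(t^{p^{m-1}})\cdots\phi(t)$. Thus
$\Tr(\beta^m)$ is the sum of the coefficients of the powers
$t^{(p^m-1)i}$ in the trace of $\phi(t^{p^{m-1}})\cdots\phi(t)$, and
$$(p^m-1)\Tr(\beta^m)=\sum_{t^{p^m-1}=1}\Tr(\phi(t_{m-1})\cdots\phi(t_0)).$$
The operator on the right acts on analytic functions on the polydisk
$|z_j|\leq p^{-j/2}$. It has the form $f\mapsto g\cdot(f\circ\Theta)$ with
$g(z^{(0)})=G[t,m]$. In the orthogonal basis $(z-z^{(0)})^\nu$, it is block
triangular with respect to $|\nu|$. The block of degree $r$ is $G[t,m]$
times the $r$-th symmetric power of the cotangent map of $\Theta$ at
$z^{(0)}$. Therefore
$$(p^m-1)\Tr(\beta^m)=\sum_{t^{p^m-1}=1}
\frac{G[t,m]}{\prod_{j\geq1}(1-\pi_j/\pi_0)}.$$
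If $G[t,m]=\pi_0^s$ for all $t$ and $m$, this says that
$L_p(s,n,T)=\det(1-T\beta)/\det(1-pT\beta)$. Using (7) and
$(1-x)\sum_\nu x^{w(\nu)}=\sum d_jx^j$, we obtain the following.

\head{Proposition 2.1.} Let $s\in{\cal D}$ and $G\in1+u{\cal A}$. Suppose
$G[t,m]=\pi_0^s$ for all $m\geq 1$ and all $t$ with $t^{p^m-1}=1$. Then
$$A_p(s,n,T)=D_G(T)/D_G(pT).$$

\sect{3. Continuation to the Whole Weight Space}

Both ${\cal D}$ and ${\cal W}$ are open unit disks, with a coordinate
$\omega$ having the following properties. Here $\kappa_\omega$ denotes the
character of $U$ attached to $\omega$.

(a) For each $x\in U$, the function $\omega\mapsto\kappa_\omega(x)$ lies in
$\cO[[\omega]]$.

(b) There is a rational $\rho_0>0$ such that for $v(\omega)\geq\rho_0$, the
character $\kappa_\omega$ has the form $x\mapsto x^s$ with $v(s)\geq2$.

\noindent For ${\cal D}$, take $\omega=\gamma^{n-1}s$. For ${\cal W}$, we
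use Schneider and Teitelbaum's description ([ST] \S3, especially
Proposition 3.1). The locally $K$-analytic characters of $\cO_K\cong U$
are the maps $g\mapsto1+{\cal F}([g](\omega))$ with $\omega\in\fm$. Here
$[g]$ is the action on a Lubin--Tate group ${\cal G}$, and
${\cal F}(\omega)=\exp(\Omega\log_{\cal G}\omega)-1\in\cO[[\omega]]$ for a
period $\Omega$. This gives (a) and (b).

The idea of playing integrality in $\omega$ against estimates on a smaller
set of weights is taken from [GK]. We need a version in which the smaller
set is only $\Z_p$.

\head{Lemma 3.1.} Let $f(\kappa)=\sum c_x\kappa(x)$ be a finite sum with
$x\in U$ and $c_x\in\cO$, and let $C\geq0$. Suppose
$v(\sum c_xx^s)\geq C$ for all $s\in\Z_p$. Write
$f(\kappa_\omega)=\sum f_i\omega^i$. Then for $0<\rho\leq\rho_0$ and all
$i$, we have
$$v(f_i)+i\rho\geq\frac\rho{2\rho_0}C.$$

\noindent{\bf Proof.} Write $g(s)=\sum c_xx^{p^2s}=\sum g_is^i$. Then
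$v(g_i)\geq2i$. So the polynomial $\sum_{i<C/2}g_is^i$ takes values of
valuation at least $C$ on $\Z_p$, and its coefficients in the basis
$\binom si$ have valuation at least $C$. Since $v(i!)\leq i$, we get
$v(g_i)\geq C/2$ for all $i$. By (b), $v(f(\kappa_\omega))\geq C/2$ on the
disk $v(\omega)\geq\rho_0$. This means $v(f_i)+i\rho_0\geq C/2$. By (a),
$v(f_i)\geq0$, and hence
$v(f_i)+i\rho\geq(\rho/\rho_0)(v(f_i)+i\rho_0)$. \hfill$\Box$

\bigskip
For $r>0$, let $|\sum c_mT^m|_r=\max|c_m|r^m$. This norm is multiplicative
on entire functions, and so it extends to meromorphic functions.

\head{Proof of Theorem 0.1.} Write
$A_p(\kappa,n,T)=\sum a_m(\kappa)T^m$. The Euler product shows that each
$a_m$ is a finite sum as in Lemma 3.1. Let $s\in\Z_p$. By (5), Proposition
2.1 applies with $\delta=\gamma^n$ and $G=\ell_0^s$. It gives
$A_p(s,n,T)D_G(pT)=D_G(T)$. All three series are entire, the first by [FW]
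Theorem 0.1. Since $|D_G(pT)|_r\geq1$, formula (6) yields
$$|A_p(s,n,T)|_r\leq|D_G|_r\leq
\prod_{i\geq1,\,\nu}\max(1,rp^{-ni-w(\nu)}).$$
For every $r$, the right side is finite and independent of $s$. Hence
$m^{-1}\inf_{s\in\Z_p}v(a_m(s))\to\infty$. By Lemma 3.1,
$m^{-1}v(a_m(\kappa_\omega))\to\infty$ uniformly on each disk
$v(\omega)\geq\rho>0$. This is the required analyticity. \hfill$\Box$

\sect{4. Zeros at Non-integral Weights}

Fix $s\in{\cal D}$ with $|s|>1$. We use \S2 with $\delta=s\gamma^n$. Then
$$y=u/s,\qquad\eta=s^{p-1}\varpi^n,\qquad
\lambda:=v(\eta)=n+(p-1)v(s),\qquad1<\lambda<n.$$
In particular, $y\equiv0\pmod\fm$ in ${\cal A}$. Congruences between power
series are meant coefficientwise.

\head{Lemma 4.1.} There is $G\in1+u{\cal A}$ such that $G[t,m]=\pi_0^s$ for
all $t$ and $m$, and $G|_{z=0}\equiv E(u)\pmod\fm$.

\head{Proof.} For $b=\sum_{i\geq1}b_i(z)u^i\in u{\cal A}$, put
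$$G_b=\prod_{i\geq1}E(b_i(z)u^i),\qquad
\Lambda(b)=b+\sum_{i\geq1}\sum_{r\geq1}
p^{-r}(\eta u)^{ip^{r-1}}b_i(\Phi)^{p^r}.$$
The substitution $b_i(\Phi)$ makes sense because $\Phi$ has no constant
term. The product and the sum converge $u$-adically. We have
$$v(p^{-r}\eta^{ip^{r-1}})\geq p^{r-1}\lambda-r\geq\lambda-1>0.$$
So $\Lambda-{\rm id}$ maps $u{\cal A}$ to itself and is Lipschitz with
constant $p^{1-\lambda}<1$ for the supremum norm on coefficients. Hence
$\Lambda$ is a bijection of $u{\cal A}$, and
$\Lambda(b)\equiv b\pmod\fm$.

Take a periodic orbit as in (4). Put $u_k=\delta t_k$, and let
$\langle f\rangle$ be the sum of the values of $f\in{\cal A}$ at the points
$(u,z)=(u_k,z^{(k+1)})$. Since $u_k^p=\eta u_{k+1}$, shifting the index $k$
and using (4) gives, for $r\geq1$,
$$\sum_kb_i(z^{(k+1)})^{p^r}u_k^{ip^r}
=\sum_kb_i(z^{(k)})^{p^r}(\eta u_k)^{ip^{r-1}}
=\left\langle b_i(\Phi)^{p^r}(\eta u)^{ip^{r-1}}\right\rangle.$$
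Therefore $\log G_b[t,m]=\langle\Lambda(b)\rangle$. As
$G_b[t,m]\in1+\delta\cO$ and $v(\delta)>1/(p-1)$, we get
$$G_b[t,m]=\exp\langle\Lambda(b)\rangle.\eqno(8)$$

Since $E(X)=1+X+\cdots$, successive approximation in powers of $y$ gives
$\ell_0=\prod_{i\geq1}E(c_i(z)y^i)$ with $c_i\in\cO[[z]]$. By Proposition
1.1, $c_1(0)\equiv1\pmod\fm$. Thus $\ell_0=G_c$ for
$c=\sum s^{-i}c_i(z)u^i\in s^{-1}u{\cal A}$. The Lipschitz estimate shows
that $s\Lambda(c)$ lies in $u{\cal A}$ and is congruent to $sc$, hence to
$c_1(z)u$, modulo $\fm$. Put
$$b=\Lambda^{-1}(s\Lambda(c)),\qquad G=G_b.$$
By (8) and (5), $G[t,m]=\exp(s\log\ell_0[t,m])=\pi_0^s$. Finally
$b\equiv c_1(z)u$, so $G\equiv E(c_1(z)u)\pmod\fm$. \hfill$\Box$

\bigskip
For nonzero meromorphic functions of $T$, write $f\approx g$ if
$|f/g-1|_r<1$ for all $r>0$. This equivalence relation is compatible with
products, with quotients, with infinite products whose factors tend to $1$
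in every norm $|\cdot|_r$, and with $T\mapsto pT$. Suppose $f\approx g$ are
entire and $T_0\in\C_p^\ast$. After division by a common constant,
$f(T_0T)$ and $g(T_0T)$ reduce to the same nonzero polynomial modulo $\fm$.
So $f$ and $g$ have the same number of zeros in $T_0(1+\fm)$.

\head{Proof of Theorem 0.3.} Take $G$ as in Lemma 4.1. We compute the
matrix $M$ modulo $\fm$. Since $y\equiv0$, Proposition 1.1 gives
$$\ell_0\equiv1,\qquad
\ell_j\equiv(p/\varpi)^jz_j+\sum_{1\leq i<j}B_{ij}(0)z_i\quad(j\geq1).$$
So the coefficient of $z^\nu$ in $G\prod(\ell_j/\ell_0)^{\nu_j}$ is
congruent to $(p/\varpi)^{w(\nu)}E(u)$. Any other monomial $z^{\nu'}$
occurring modulo $\fm$ has either $|\nu'|>|\nu|$, or $|\nu'|=|\nu|$ and
$w(\nu')<w(\nu)$. Thus $M$ is block triangular modulo $\fm$, with one
diagonal block for each $\nu$. Let $M^0$ be the block diagonal matrix with
blocks $(p/\varpi)^{w(\nu)}(e_{pi'-i})_{i',i\geq1}$. Then
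$$\det M_I\equiv\det M_I^0\pmod\fm\quad\hbox{for every }I.\eqno(9)$$

Replacing $M$ by $M^0$ in (6) gives
$$D^0(T)=\prod_\nu C(p^{w(\nu)}T),\qquad
C(T)=\det\left(1-T(\eta^{i'}e_{pi'-i})_{i',i\geq1}\right).$$
Put $\xi=p\eta/\varpi$, so that $\xi\in(-1)^{n-1}p^ns^{p-1}(1+\fm)$. By
(2), the coefficient of $T^N$ in $C(T)$ lies in
$(-1)^N\xi^{N(N+1)/2}(1+\fm)$. The same is true for
$\prod_{i\geq1}(1-\xi^iT)$. Hence $C(T)\approx\prod_{i\geq1}(1-\xi^iT)$, and
$$D^0(T)\approx\prod_{i\geq1}\prod_\nu(1-p^{w(\nu)}\xi^iT).$$
In particular,
$|D^0|_r=\max_I\prod_{(i,\nu)\in I}r|\eta^i\varpi^{w(\nu)}|$. The terms
under this maximum tend to $0$. So (6) and (9) give
$|D_G-D^0|_r<|D^0|_r$, that is, $D_G\approx D^0$. By Proposition 2.1,
$$A_p(s,n,T)\approx\frac{D^0(T)}{D^0(pT)}\approx
\prod_{i\geq1}\prod_{j\geq0}(1-p^j\xi^iT)^{d_j}.$$
The last product is entire, and so is $A_p(s,n,T)$ by Theorem 0.1. They
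therefore have the same number of zeros in each coset of $1+\fm$.
\hfill$\Box$

\sect{5. Multiplicities of the Trivial Zeros}

We return to an arbitrary $q=p^a$.

\head{Proof of Theorem 0.2.} By Theorem 0.1, $f(s)=A_p(s,n,T_0)$ is
analytic on ${\cal D}$. For $|s|>1$ we have
$f(s)=\prod(1-\alpha_{i,j,l}T_0)$, and Theorem 0.3 gives
$$|\alpha_{i,j,l}T_0|=q^{h-j-ni}|s|^{a(p-1)i}.$$
This is less than $1$ whenever $j+i>h$, since $s\in{\cal D}$. Only finitely
many pairs $(i,j)$ remain. So there is $r>1$ such that for $1<|s|<r$, this
number is greater than $1$ if $j+ni\leq h$, and less than $1$ otherwise. On
that annulus we obtain
$$|f(s)|=c\,|s|^{N(h)}$$
with a constant $c>0$. By the theory of Newton polygons, $f$ has exactly
$N(h)$ zeros with $|s|\leq1$. Since $d_0=1$, we have $N(h)=0$ if and only
if $h<n$. \hfill$\Box$

\bigskip
To treat integral weights, we use the factorization
$$L(k,n,T)=\frac{P_0(T)P_\infty(T)Q_1(T)}{Q_0(T)Q_2(T)}.$$
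Here $P_0$ and $P_\infty$ are the local factors at $0$ and $\infty$, and
$Q_i$ is the characteristic polynomial of Frobenius on
$H^i({\bf P}^1_{\overline\F_q},j_\ast{\rm Sym}^k{\rm Kl}_n)$. We need the
following known facts.

(i) $P_0(T)=\prod_{0\leq j\leq k(n-1)/2}(1-q^jT)^{m_k(j)}$, with
non-negative exponents ([FW] Theorem 0.3).

(ii) $Q_2=1$ unless $p=2$, $n$ is odd and $k$ is even, in which case
$\deg Q_2=1$ ([FW] Corollary 0.5). Moreover $Q_0$ divides $P_\infty$, since
global invariants are local invariants.

(iii) $Q_i$ is pure of weight $k(n-1)+i$ ([D] 3.2.3), and $P_\infty$ is
pure of weight $k(n-1)$. The latter follows from [D] 1.8.4, because inertia
at $\infty$ acts irreducibly on ${\rm Kl}_n$ ([K]), so that the monodromy
operator there is zero.

\head{Proof of Theorem 0.4.} First let $q=p$. Use \S2 with
$\delta=\gamma^n$ and $G=\ell_0^k$. The operator $\phi(t)$ sends $z^\nu$ to
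$\ell_0^{k-|\nu|}\prod(\varpi^j\ell_j)^{\nu_j}$. So it preserves the
polynomials of degree at most $k$ in $z$, and acts on them as
${\rm Sym}^kF(t)$. Accordingly $D_G=D'D''$, where the entire functions $D'$
and $D''$ are given by (6) with the indices restricted to $|\nu|\leq k$ and
to $|\nu|>k$. The trace formula of \S2, applied to ${\rm Sym}^kF(t)$, gives
$$\frac{D'(T)}{D'(pT)}=L(k,n,T)\prod_j(1-p^jT)^{-m_k(j)}.\eqno(10)$$

(1) Every index $(i,\nu)$ in $D''$ has $ni+w(\nu)\geq n+k+1$. So every
reciprocal zero of $D''$ has valuation at least $n+k+1$. By Proposition
2.1, (10) and base change, for any $q$ the quotient
$$A_p(k,n,T)\prod_j(1-q^jT)^{m_k(j)}\Big/L(k,n,T)$$
has no zero or pole with $|T|<q^{n+k+1}$. This gives the formula for
$\mu_j(k)$. If $2j<k(n-1)$, then (i) and (iii) show that $L(k,n,T)$ has
order $m_k(j)$ at $q^{-j}$. For $k=1$, the Frobenius traces at the points
of $\F_{q^m}^\ast$ add up to $-1$, so $L(1,n,T)=1-T$. Also
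$\sum m_1(j)x^j=1-x^n$. Hence $\mu_n(1)=d_n+1$.

(2) By base change we may assume $q=p$. Put $h=k(n-1)+1$. The polynomial
$\sum m_k(j)x^j$ has degree $h$ and vanishes at $x=1$. Summing the orders
of both sides of (10) at $p^{-j}$ over all integers $j\leq h$, and using
(i) and (ii), we get
$${\rm ord}_{T=p^{-h}}D'=\sum_{j\leq h}{\rm ord}_{T=p^{-j}}L(k,n,T)
\geq\deg P_0-\deg Q_2.$$
We always have $\deg P_0\geq m_k(0)=1$. If $Q_2\neq1$, then $n\geq3$ and
$k\geq2$, so $\deg P_0\geq m_k(0)+m_k(2)=2$. Thus $D'$, and with it $D_G$,
vanishes at $p^{-h}$. By Proposition 2.1,
$D_G(T)=\prod_{i\geq0}A_p(k,n,p^iT)$. So $A_p(k,n,p^{-j})=0$ for some
integer $j\leq h$, and $j\geq n$ by Theorem 0.2. \hfill$\Box$

\head{Proof of Corollary 0.5.} The first set is countable by Theorem 0.2,
and it contains all positive integers by Theorem 0.4. By Theorem 0.2, each
algebraic number is a zero of $A_p(s,n,T)$ for only finitely many
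$s\in\Z_p$. By Theorem 0.3, infinitely many coefficients of $A_p(s,n,T)$
are nonzero analytic functions on ${\cal D}$, and each of them has finitely
many zeros in $\Z_p$. Outside the union of these countably many finite
sets, $A_p(s,n,T)$ is an entire function which is not a polynomial and has
no algebraic zero. It therefore has infinitely many zeros, all
transcendental. \hfill$\Box$

\bigskip\bigskip
\noindent{\bf References}

\medskip\noindent[AS] A. Adolphson and S. Sperber, {\it Exponential sums
and Newton polyhedra: cohomology and estimates}, Ann. Math. 130 (1989),
367--406.

\medskip\noindent[BK] K. Buzzard and L. Kilford, {\it The 2-adic eigencurve
at the boundary of weight space}, Compositio Math. 141 (2005), 605--619.

\medskip\noindent[D] P. Deligne, {\it La conjecture de Weil II}, Publ.
Math. IHES 52 (1980), 137--252.

\medskip\noindent[DWX] C. Davis, D. Wan and L. Xiao, {\it Newton slopes for
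Artin--Schreier--Witt towers}, Math. Ann. 364 (2016), 1451--1468.

\medskip\noindent[FW] L. Fu and D. Wan, {\it Trivial factors for
$L$-functions of symmetric products of Kloosterman sheaves}, Finite Fields
Appl. 14 (2008), 549--570. We follow the numbering of the September 2006
version, arXiv:math/0609274.

\medskip\noindent[GK] E. Grosse-Kl\"onne, {\it On families of pure slope
$L$-functions}, Documenta Math. 8 (2003), 1--42.

\medskip\noindent[H1] C. D. Haessig, {\it $L$-functions of symmetric powers
of Kloosterman sums (unit root $L$-functions and $p$-adic estimates)},
Math. Ann. 369 (2017), 17--47.

\medskip\noindent[H2] C. D. Haessig, {\it Kloosterman sums and Hecke
polynomials in characteristics 2 and 3}, arXiv:2012.00570.

\medskip\noindent[HS] C. D. Haessig and S. Sperber, {\it Symmetric power
$L$-functions of the hyper-Kloosterman family}, arXiv:2402.13051.

\medskip\noindent[K] N. Katz, {\it Gauss Sums, Kloosterman Sums, and
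Monodromy Groups}, Princeton University Press, 1988.

\medskip\noindent[LWX] R. Liu, D. Wan and L. Xiao, {\it The eigencurve over
the boundary of weight space}, Duke Math. J. 166 (2017), 1739--1787.

\medskip\noindent[Se] J.-P. Serre, {\it Endomorphismes compl\`etement
continus des espaces de Banach $p$-adiques}, Publ. Math. IHES 12 (1962),
69--85.

\medskip\noindent[Sp] S. Sperber, {\it Congruence properties of the
hyperkloosterman sum}, Compositio Math. 40 (1980), 3--33.

\medskip\noindent[ST] P. Schneider and J. Teitelbaum, {\it $p$-adic Fourier
theory}, Documenta Math. 6 (2001), 447--481.

\medskip\noindent[W1] D. Wan, {\it Dwork's conjecture on unit root zeta
functions}, Ann. Math. 150 (1999), 867--927.

\medskip\noindent[W2] D. Wan, {\it Rank one case of Dwork's conjecture},
J. Amer. Math. Soc. 13 (2000), 853--908.

\medskip\noindent[WY] B. Wei and L. Yang, {\it Infinite symmetric power
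$L$-functions of the hyper-Kloosterman family}, arXiv:2512.02388.

\end{document}
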